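\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\cQ{{\mathcal Q}}
\def\cH{{\mathscr H}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the Ricci flow in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove short-time existence for the Ricci flow of Lorentzian, and more generally pseudo-Riemannian, metrics without any symmetry assumption. The initial metric must be analytic in the timelike variables, but only smooth in the spacelike ones. The flow is defined on a slab around a spacelike leaf. On future-infinite spacetimes, the gauged flow is well posed in a class of holomorphic metrics. As a special case we obtain the local converse of Bando's theorem: every analytic Riemannian germ is the final time slice of a Ricci flow. We also show that analyticity cannot be replaced by any finite regularity, that Hamilton's theorem fails on the Lorentzian two-torus even for analytic data, and that the flow on a slab is not unique. The existence proofs combine a Wick rotation of the timelike variables with well-posedness along families of complex contours.
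\end{abstract}

\noindent\textbf{Keywords:} Ricci flow, Lorentzian metrics, Backward parabolic equations, Wick rotation.
\smallskip

\noindent\textbf{MSC 2020:} 53E20, 53C50, 35K59, 35R25.
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article deals with the Cauchy problem for the Ricci flow
\begin{equation}\label{RF}
\partial_t g=-2\Ric(g),\qquad g(0)=g_0,
\end{equation}
when $g_0$ has timelike directions. The question is whether the short-time existence theorem of Hamilton \cite{Ha} has a counterpart for such metrics. After gauge fixing, \eqref{RF} is a backward heat equation in the timelike variables, so parabolic theory does not apply. Neither does the Cauchy--Kovalevskaya theorem, because $\{t=0\}$ is characteristic.

\subsection{Main results}

We fix an integer $q\geq1$ and a complete Riemannian manifold $(\Sigma,\bar h)$ of dimension $p\geq0$ with bounded geometry: the injectivity radius is positive, and the curvature and all its covariant derivatives are bounded. Closed manifolds, $\R^p$ and a point are examples. Points of $\R^q\times\Sigma$ are written $(x,\sigma)$, and $x$ will be the timelike variable. Norms and covariant derivatives $\nabla$ refer to the Riemannian metric $dx^2+\bar h$. The ball of $\R^q$ with center $0$ and radius $\ell$ is $B(\ell)$.

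Let $E_\sigma$ be the space of complex symmetric bilinear forms on $\C^q\times(T_\sigma\Sigma\otimes\C)$. For a convex open set $\Omega\subset\C^q$ invariant under conjugation, $\cH(\Omega)$ is the space of smooth maps $(z,\sigma)\in\Omega\times\Sigma\mapsto G(z,\sigma)\in E_\sigma$ that are holomorphic in $z$, real for real $z$, and bounded together with all their derivatives. No analyticity in $\sigma$ is required.

\paragraph{Existence near a spacelike leaf.}

\begin{theorem}\label{Thm-Main}
Let $\Omega$ be a ball of $\C^q$ centered at $0$, and let $g_0$ be the restriction to real $z$ of an element of $\cH(\Omega)$. Assume that for some $\nu>0$ and all $\sigma\in\Sigma$, $\eta\in\R^q$ and $\xi\in T_\sigma\Sigma$,
\begin{equation}\label{Sign}
g_0(0,\sigma)[(\eta,0),(\eta,0)]\leq-\nu|\eta|^2,\qquad
g_0(0,\sigma)[(0,\xi),(0,\xi)]\geq\nu|\xi|^2 .
\end{equation}
Then there exist $\ell>0$, $T>0$ and a smooth real solution of \eqref{RF} on $[0,T]\times B(\ell)\times\Sigma$.
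\end{theorem}

For $q=1$, condition \eqref{Sign} says that $\partial_x$ is timelike and that $\{0\}\times\Sigma$ is spacelike. So a Lorentzian metric can be flowed near a closed spacelike hypersurface as soon as it is analytic along one timelike vector field. The case $p=0$ gives information on Riemannian metrics as well.

\begin{corollary}\label{Cor-Bando}
Let $g_0$ be a smooth metric of any signature near a point $P$.
\begin{enumerate}
\item If $g_0$ is real analytic in some chart, then \eqref{RF} has a smooth solution on $[-T,T]\times U$, for some $T>0$ and some neighborhood $U$ of $P$.
\item If $g_0$ is Riemannian, then \eqref{RF} has a smooth solution on some set $[-T,0]\times U$ if and only if $g_0$ is real analytic in some chart around $P$.
\end{enumerate}
\end{corollary}

\paragraph{The width of the slab.}
The width $\ell$ is controlled by the following condition, which involves no smallness.

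\begin{definition}
Let $\alpha\in(0,1)$. We call $G\in\cH(\Omega)$ $\alpha$-admissible if there is $\nu>0$ such that
\begin{equation}\label{Adm}
\Re G(z,\sigma)[(\theta+\i\eta,\xi),(\theta+\i\eta,\xi)]\geq\nu(|\eta|^2+|\xi|^2)
\end{equation}
for all $(z,\sigma)\in\Omega\times\Sigma$, all $\xi\in T_\sigma\Sigma$, and all $\theta,\eta\in\R^q$ with $|\theta|\leq\alpha|\eta|$.
\end{definition}

\begin{theorem}\label{Thm-Diamond}
Let $\alpha\in(0,1)$, $L>0$ and $\Omega_{\alpha,L}=\{z\in\C^q: |\Re z|+\alpha|\Im z|<L\}$. Let $g_0$ be the restriction to real $z$ of an $\alpha$-admissible $G_0\in\cH(\Omega_{\alpha,L})$. Then for every $\ell<L$ there exist $T>0$ and a smooth real solution of \eqref{RF} on $[0,T]\times B(\ell)\times\Sigma$.
\end{theorem}

For example, take $q=1$ and $g_0=-dx^2+h(x)$. Assume that $h$ extends to the square $|\Re z|+|\Im z|<L$ with bounded derivatives and $\Re h\geq\nu\bar h$. Then $g_0$ is $\alpha$-admissible on $\Omega_{\alpha,\alpha L}$ for every $\alpha<1$, so the flow exists on $(-\ell,\ell)\times\Sigma$ for every $\ell<L$.

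This square is the right domain at the linearized level. Indeed, perturbations of Minkowski space that depend only on $x$ solve the backward heat equation in the gauge \eqref{RD} below. The initial value of a solution of that equation on $(-L,L)$ is always holomorphic in the square \cite{MRR,SW}.

\paragraph{Well-posedness on future-infinite spacetimes.}
Let $\bar\Gamma$ be the Christoffel symbols of $dx^2+\bar h$. The Ricci--DeTurck equation \cite{DT} is
\begin{equation}\label{RD}
\partial_tg=\cQ(g):=-2\Ric(g)+\mathcal L_Wg,\qquad W^c=g^{ab}(\Gamma^c_{ab}-\bar\Gamma^c_{ab}).
\end{equation}
For $q=1$ we set $\Omega^+_\alpha=\{z\in\C:\Re z>\alpha(\sqrt{1+(\Im z)^2}-1)\}$. We write $\cH_T(\Omega_\alpha^+)$ for the set of smooth families $(G(t))_{t\in[0,T]}$ in $\cH(\Omega^+_\alpha)$ such that $G$, $G^{-1}$ and all their derivatives in $(t,z,\sigma)$ are bounded.

\begin{theorem}\label{Thm-Future}
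Let $q=1$ and $\alpha\in(0,1)$. Let $G_0\in\cH(\Omega^+_\alpha)$ satisfy \eqref{Adm} and $\|G_0\|_{C^3}\leq K$. There exist $T,C>0$, depending only on $\Sigma,\alpha,\nu,K$, with the following properties.

Exactly one $G\in\cH_T(\Omega_\alpha^+)$ satisfies $G(0)=G_0$ and solves \eqref{RD} on $[0,T]\times(0,\infty)\times\Sigma$. Each $G(t)$ is $\alpha$-admissible. The solutions issued from two such data satisfy $\sup|G-G'|\leq C\|G_0-G_0'\|_{C^3}$.

Moreover, for each $\varepsilon>0$, \eqref{RF} has a smooth solution on $[0,T_\varepsilon]\times(\varepsilon,\infty)\times\Sigma$ for some $T_\varepsilon>0$.
\end{theorem}

\paragraph{Obstructions.}
The last result explains the restrictions in Theorem \ref{Thm-Main}. In items 1 and 2, the solutions that are ruled out are not assumed to have any symmetry.

\begin{theorem}\label{Thm-Limits}
Let $n\geq2$.
\begin{enumerate}
\item For every integer $m\geq4$ there is a Lorentzian metric of class $C^{m,1/2}$ near $0\in\R\times\R^{n-1}$, depending only on $x$, for which \eqref{RF} has no solution in $C^0([0,T];C^m(U))$, whatever $T>0$ and the nonempty open set $U$.
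\item Let $\mathscr B$ be the Banach space of real functions on $\T^2=(\R/2\pi\mathbb Z)^2$ with $\sum_k|\hat u(k)|e^{|k|}<\infty$. For all $u_0$ outside a meagre subset of $\mathscr B$, the analytic metric $g_0=e^{u_0}(-dx^2+d\sigma^2)$ admits no smooth Ricci flow on $[0,T]\times\T^2$, for any $T>0$.
\item For every $\ell>0$ there is a smooth Ricci flow on $[0,T]\times(-\ell,\ell)\times\R^{n-1}$, for some $T>0$, which starts from the Minkowski metric and is not Ricci-flat on any time interval $[0,t]$ with $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and comparison with our results}

\paragraph{In Riemannian signature.}
Short-time existence is due to Hamilton \cite{Ha}, and the reduction to a parabolic system to DeTurck \cite{DT}. Shi \cite{Sh} treated complete manifolds with bounded curvature. Bando \cite{Ba} proved that the time slices of a flow on a closed manifold are analytic. Kotschwar \cite{Ko} made this local: if $g$ is a smooth Riemannian Ricci flow on $[0,T]\times U$, then $g(t)$ is real analytic in normal coordinates for $0<t\leq T$. This is the ``only if'' part of Corollary \ref{Cor-Bando}. We know of no earlier proof of the converse.

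\paragraph{In Lorentzian signature.}
Equation \eqref{RF} is the one-loop renormalization group flow of sigma models \cite{Fr}, for which Lorentzian targets are natural; see the survey \cite{Wo}. The existence results we know all rely on a special structure that removes the backward part of the equation. Homogeneous metrics lead to ordinary differential equations. Static and stationary metrics lead to parabolic systems on a Riemannian quotient, see \cite{HW,Li,AKW}. The stationary case corresponds to data independent of $x$ in Theorem \ref{Thm-Main}.

\paragraph{Backward parabolic equations with analytic data.}
The Taylor series in $t$ diverges in general, already for the heat equation \cite{Kow}. For scalar nonlinear equations that are holomorphic in all variables, \=Ouchi \cite{Ou} constructs, under suitable conditions, true solutions asymptotic to such series. Laurent and Rosier \cite{LR} reach small analytic states of semilinear heat equations in one dimension. Methods of this kind might be adapted to give Corollary \ref{Cor-Bando}. They use analyticity in all space variables, which Theorem \ref{Thm-Main} does not assume.

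The works closest to ours are \cite{SW} and \cite{ETS}. Strohmaier and Waters \cite{SW} solve the backward heat equation in a ball by a Wick rotation. Ervedoza and Tendani-Soler \cite{ETS} show that the heat semigroup is analytic on an algebra of functions holomorphic in a diamond. This lets them combine the rotation with a fixed point argument and treat semilinear equations with small data.

\medskip
In short:
\begin{itemize}
\item Theorems \ref{Thm-Main}, \ref{Thm-Diamond} and \ref{Thm-Future} need no symmetry, in contrast with \cite{HW,Li,AKW}.
\item They concern a quasilinear system with large data, which is forward in some directions and backward in others. In \cite{SW,ETS} the principal part is the flat Laplacian.
\end{itemize}

Three points are not settled here. We do not know whether every $C^\infty$ Lorentzian germ admits a local flow. Item 2 of Theorem \ref{Thm-Limits} is proved only in dimension two. The optimality of the square is known only for the linearized equation.

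\subsection{Ideas and plan of the proofs}

We follow the strategy of \cite{ETS}: solve a forward nonlinear problem while keeping a domain of holomorphy that does not shrink as $t\to0$, then rotate. We rotate only the timelike variables. On $\{z=\i y\}$ the metric $-dz^2+h$ becomes $dy^2+h$, and \eqref{RD} becomes a forward parabolic system with complex coefficients. Complex metrics with a related positivity condition appear in \cite{KS}.

The kernel estimates of \cite{ETS} are not available, since the principal part depends on the unknown. Instead, we solve \eqref{RD} along each contour $y\mapsto\i y+\mu\psi(y)$, where $\mu\in\R^q$ and $\psi(0)=1$. Condition \eqref{Adm} makes all these problems parabolic (Section \ref{Sec-One}). A commutation argument shows that their solutions fit together, and a reflection symmetry shows that the value at $y=0$ is real. As a function of $\mu$, this value is the metric we seek (Section \ref{Sec-Family}).

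The use of a parameter is a form of the trick of Angenent \cite{An}, see also \cite{EPS}. The commuting vector fields are those of Baouendi and Treves \cite{BT}. Section \ref{Sec-Exist} deduces the existence results. Section \ref{Sec-Limits} proves Theorem \ref{Thm-Limits}, using for item 2 the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

\section{Well-posedness of the Ricci--DeTurck equation along a complex contour}\label{Sec-One}

\subsection{Preliminaries}

By \cite[Lemma 2.1]{Sh}, whose computation uses only that $g$ is nondegenerate,
\begin{equation}\label{Q}
\cQ(g)=g^{ab}\nabla_a\nabla_bg+g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*\overline{\rm Rm}.
\end{equation}
Here $*$ denotes contractions, and $\overline{\rm Rm}$ is the curvature of $dx^2+\bar h$. Thus $\cQ(g)$ is a polynomial in $g$, $g^{-1}$ and the derivatives of $g$ of order at most two with respect to $\partial_{x_j}$ and $\nabla_\sigma$. Its coefficients are real and depend only on $\sigma$. In particular \eqref{Q} makes sense for complex nondegenerate $g$.

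Let $M=\R^q\times\Sigma$, with points $(y,\sigma)$, and let $\gamma=1/2$. We write $C^{k+\gamma}_T$ for the usual parabolic H\"older space of bounded sections of $E$ over $[0,T]\times M$, in which one time derivative counts as two space derivatives. We use the classical Schauder theory, see \cite{So} for Euclidean space and \cite{Am} for manifolds with bounded geometry.

\begin{theorem}[\cite{So,Am}]\label{Schauder}
Let $k\geq0$ and $0<T\leq1$. Let $\mathcal L=A^{ab}\nabla_a\nabla_b+B^a\nabla_a+C$ have coefficients of norm at most $K$ in $C_T^{k+\gamma}$. Assume that the $A^{ab}$ are complex scalars with $\Re A^{ab}\zeta_a\zeta_b\geq\nu|\zeta|^2$ for real $\zeta$, where $\nu>0$. Then $w\mapsto(\partial_tw-\mathcal Lw,w(0))$ is an isomorphism from $C_T^{k+2+\gamma}$ onto $C_T^{k+\gamma}\times C^{k+2+\gamma}(M)$. The norm of its inverse is bounded in terms of $M,k,\nu,K,T$.
\end{theorem}

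For $k=0$ the bound is independent of $T\leq1$, as one sees by extending the coefficients and the source to $[T,1]$ as constants in time.

\subsection{The equation along one contour}

A \emph{contour} is a smooth map $Z:\R^q\to\C^q$ whose Jacobian matrix $J=(\partial Z_j/\partial y_k)$ is invertible, with $J$, $J^{-1}$ and all their derivatives bounded. We set
\[
D_j=\sum_k(J^{-1})_{kj}\,\partial_{y_k}.
\]
Then $D_jZ_l=\delta_{jl}$, and $D_j(F\circ Z)=(\partial_{z_j}F)\circ Z$ for holomorphic $F$. The bracket $[D_j,D_k]$ annihilates every $Z_l$, so it vanishes because $J$ is invertible.

Let $\cQ_Z$ be the operator obtained from \eqref{Q} by replacing each $\partial_{x_j}$ with $D_j$. For a section $v$ of $E$ over $M$, let $Z^*v$ be the complex symmetric form on $TM$ given by
\[
Z^*v\,[(\eta,\xi),(\eta,\xi)]=v[(J\eta,\xi),(J\eta,\xi)].
\]
By \eqref{Q},
\begin{equation}\label{QZ}
\cQ_Z(v)=A(v)\cdot\nabla^2v+F(v,\nabla v),\qquad A(v)=(Z^*v)^{-1}.
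\end{equation}
Here $F$ is a polynomial in $v$, $v^{-1}$, $\nabla v$, with coefficients built from $J^{-1}$, $\nabla J^{-1}$ and $\overline{\rm Rm}$.

\begin{lemma}\label{Lem-Parabolic}
Let $P$ be a complex symmetric matrix with $\Re P\geq\nu>0$ and $\|P\|\leq K$. Then $\|P^{-1}\|\leq1/\nu$ and $\Re(\zeta^TP^{-1}\zeta)\geq\nu K^{-2}|\zeta|^2$ for real $\zeta$.
\end{lemma}

\begin{proof}
For complex $w$, both $\bar w^TPw$ and $\bar w^T\bar Pw$ have real part $\bar w^T(\Re P)w\geq\nu|w|^2$. This gives the first claim. For the second, take $w=P^{-1}\zeta$. Then $\zeta^TP^{-1}\zeta=\bar w^T\bar Pw$ and $|\zeta|\leq K|w|$.
\end{proof}

\begin{proposition}\label{Prop-One}
Let $Z$ be a contour, and let $v^0$ be a section of $E$ over $M$, bounded with all its derivatives, such that $\Re Z^*v^0\geq\nu>0$. Let $K$ bound $\|v^0\|_{C^3}$, $\|J\|_{C^2}$ and $\|J^{-1}\|_{C^2}$. There is $T_0=T_0(M,\nu,K)\in(0,1]$ such that the following holds for $0<T\leq T_0$.
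\begin{enumerate}
\item The problem
\begin{equation}\label{Eq-Z}
\partial_tv=\cQ_Z(v),\qquad v(0)=v^0,
\end{equation}
has a solution with $\Re Z^*v\geq\nu/2$ that lies in $C_T^{k+\gamma}$ for every $k$. Its norm in $C_T^{2+\gamma}$ is bounded in terms of $M,\nu,K$. Each higher norm is bounded in terms of $M$, $\nu$ and finitely many derivatives of $v^0,J,J^{-1}$.
\item If $v'\in C_T^{2+\gamma}$ has a bounded inverse and $\partial_tv'=\cQ_Z(v')$, then
\[
\|v-v'\|_{C_T^{2+\gamma}}\leq C\|v(0)-v'(0)\|_{C^{2+\gamma}},
\]
where $C$ depends on $M,\nu,K$, $\|v'\|_{C_T^{2+\gamma}}$ and $\sup|v'^{-1}|$. In particular, $v$ is the only solution of \eqref{Eq-Z} in this class.
\item Suppose that $J$, $J^{-1}$ and $v^0$ depend smoothly on a parameter $\mu$, with values in $C^k$ for every $k$, and that $\nu$ and $K$ are independent of $\mu$. Then $v$ depends smoothly on $\mu$, with values in $C_T^{k+\gamma}$ for every $k$.
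\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Existence.} We write $v=v^0+w$. Then \eqref{Eq-Z} becomes
\begin{equation}\label{Fixed}
\partial_tw-A(v^0)\cdot\nabla^2w=\cQ_Z(v^0)+\mathcal N(w),\qquad w(0)=0,
\end{equation}
where
\[
\mathcal N(w)=\big(A(v^0+w)-A(v^0)\big)\cdot\nabla^2(v^0+w)+F(v^0+w,\nabla v^0+\nabla w)-F(v^0,\nabla v^0).
\]
By Lemma \ref{Lem-Parabolic}, Theorem \ref{Schauder} applies to the left-hand side of \eqref{Fixed}. Let $C_0$ be its constant for $k=0$, and set $\Lambda=1+2C_0\|\cQ_Z(v^0)\|_{C^\gamma}$.

If $w(0)=0$, the time regularity of $w$ bounds $|w|$, $|\nabla w|$ and $|\nabla^2w|$ by $T$, $T^{(1+\gamma)/2}$ and $T^{\gamma/2}$ times $C\|w\|_{C_T^{2+\gamma}}$. Interpolating, we get
\[
\|w\|_{C_T^\gamma}+\|\nabla w\|_{C_T^\gamma}\leq CT^{1/2}\|w\|_{C_T^{2+\gamma}}.
\]
Consider the set of $w$ with $w(0)=0$ and $\|w\|_{C_T^{2+\gamma}}\leq\Lambda$. For small $T$, its elements satisfy $\Re Z^*(v^0+w)\geq\nu/2$. On this set $\mathcal N$ is Lipschitz with values in $C_T^\gamma$, with constant $C(\Lambda)T^{1/2}$, and $\mathcal N(0)=0$. So for $T\leq T_0(M,\nu,K)$, solving \eqref{Fixed} with a frozen right-hand side defines a contraction of this set. Its fixed point gives $v$.

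If $v\in C_{T_0}^{k+2+\gamma}$, then $A(v)$ and $F(v,\nabla v)$ belong to $C_{T_0}^{k+1+\gamma}$. Theorem \ref{Schauder}, applied to $\partial_t-A(v)\cdot\nabla^2$, gives $v\in C_{T_0}^{k+3+\gamma}$ with the stated bound. Item 1 follows by induction.

\medskip\noindent\textbf{Stability.} We have $v^{-1}-v'^{-1}=-v^{-1}(v-v')v'^{-1}$. Hence $v-v'$ solves a homogeneous linear system with principal part $A(v)\cdot\nabla^2$ and coefficients in $C_T^\gamma$. Theorem \ref{Schauder} gives item 2.

\medskip\noindent\textbf{Dependence on the parameter.} The map
\[
(\mu,v)\mapsto\big(\partial_tv-\cQ_{Z_\mu}(v),\,v(0)-v^0_\mu\big)
\]
is smooth from $C_T^{k+2+\gamma}$ to $C_T^{k+\gamma}\times C^{k+2+\gamma}(M)$ near each solution. Indeed, it is built from derivatives, products and inversion. Its differential in $v$ is invertible by Theorem \ref{Schauder}. The implicit function theorem gives a smooth local branch of solutions, which coincides with $v$ by item 2.
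\end{proof}

\section{From a family of contours to a real solution}\label{Sec-Family}

Let $\mathcal P\subset\R^q$ be open. We consider contours of the form
\begin{equation}\label{Family}
Z_\mu(y)=Z_0(y)+\mu\,\psi(y),\qquad\mu\in\mathcal P,
\end{equation}
where $Z_0(0)=0$ and $Z_0(-y)=\overline{Z_0(y)}$. The function $\psi$ is real, even and bounded with all its derivatives, and $\psi(0)=1$. The fields $D_j$ now depend on $\mu$. On $\mathcal P\times\R^q$ we introduce the complex vector fields
\[
V_j=\partial_{\mu_j}-\psi D_j .
\]

\begin{lemma}\label{Lem-Commute}
For all $j$ and $k$, $[V_j,D_k]=0$.
\end{lemma}

\begin{proof}
The bracket is a combination of the $\partial_{y_l}$ alone. The components $Z_l$ of \eqref{Family} satisfy $V_jZ_l=0$ and $D_kZ_l=\delta_{kl}$, so the bracket annihilates each of them. It therefore vanishes, because $J_\mu$ is invertible.
\end{proof}

\begin{theorem}\label{Thm-Family}
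Let $(v^0_\mu)_{\mu\in\mathcal P}$ be sections of $E$ over $M$ such that:
\begin{itemize}
\item[(a)] $J_\mu$, $J_\mu^{-1}$ and $v^0_\mu$ are smooth bounded functions of $\mu$ with values in $C^k$, for every $k$, and $\Re Z_\mu^*v^0_\mu\geq\nu>0$;
\item[(b)] $V_jv^0=0$ for every $j$;
\item[(c)] $\overline{v_\mu^0(-y,\sigma)}=v^0_\mu(y,\sigma)$.
\end{itemize}
Let $v_\mu$ be the solutions given by Proposition \ref{Prop-One} on a common interval $[0,T]$. Then $V_jv=0$ for every $j$, and
\[
g(t,x,\sigma):=v_x(t,0,\sigma)
\]
is a real solution of \eqref{RD} on $[0,T]\times\mathcal P\times\Sigma$. Moreover $g$, $g^{-1}$ and all their derivatives are bounded.
\end{theorem}

\begin{proof}
\textbf{The solutions fit together.} By Proposition \ref{Prop-One}, $v$ is smooth in $(\mu,t,y,\sigma)$, and $w=V_jv$ belongs to $C_T^{2+\gamma}$ for each $\mu$.

We apply $V_j$ to \eqref{Eq-Z}. This field commutes with $\partial_t$ and $\nabla_\sigma$, because its coefficients depend only on $(\mu,y)$. It commutes with the $D_k$ by Lemma \ref{Lem-Commute}. It annihilates the coefficients of the polynomial \eqref{Q}, which depend only on $\sigma$. The Leibniz rule therefore gives
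\[
\partial_tw=d\cQ_{Z_\mu}(v_\mu)\,w .
\]
This is a linear system with principal part $A(v_\mu)\cdot\nabla^2$, and $w(0)=0$ by (b). Theorem \ref{Schauder} gives $w=0$.

\medskip\noindent\textbf{The equation on the real set.} By Lemma \ref{Lem-Commute}, $V_j(D^\beta v)=0$ for every multi-index $\beta$. Since $\psi(0)=1$, this means that $\partial_{\mu_j}D^\beta v=D_jD^\beta v$ at $y=0$. By induction,
\[
\partial_x^\beta g(t,x,\sigma)=(D^\beta v_x)(t,0,\sigma).
\]
So \eqref{Eq-Z}, evaluated at $y=0$, reads $\partial_tg=\cQ(g)$. The bounds on $g$ and $g^{-1}$ follow from the same identity, from (a) and from Proposition \ref{Prop-One}.

\medskip\noindent\textbf{Reality.} Let $(\iota v)(y)=\overline{v(-y)}$. Since $\mu$ is real, $Z_\mu(-y)=\overline{Z_\mu(y)}$, and so $J_\mu(-y)=-\overline{J_\mu(y)}$. It follows that $D_j\iota=\iota D_j$. The coefficients in \eqref{Q} are real, so $\iota v_\mu$ solves the same equation as $v_\mu$. It has the same initial value by (c). Uniqueness gives $\iota v_\mu=v_\mu$, and at $y=0$ this says that $g$ is real.
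\end{proof}

It remains to remove the gauge, which is done as in \cite{DT}.

\begin{lemma}\label{Lem-Gauge}
Let $g$ be given by Theorem \ref{Thm-Family}, and let $\mathcal P'\subset\mathcal P$ be an open set at positive distance from $\partial\mathcal P$. Then for some $T'>0$ there is a smooth Ricci flow on $[0,T']\times\mathcal P'\times\Sigma$ with initial value $g(0)$.
\end{lemma}

\begin{proof}
The field $W$ of \eqref{RD} is smooth and bounded, and $\Sigma$ is complete. So the solution of $\partial_t\varphi_t=-W(t)\circ\varphi_t$, $\varphi_0={\rm Id}$, is defined on $\mathcal P'\times\Sigma$ up to a time $T'>0$. Each $\varphi_t$ is a diffeomorphism onto an open subset of $\mathcal P\times\Sigma$. Finally,
\[
\partial_t(\varphi_t^*g)=\varphi_t^*(\partial_tg-\mathcal L_Wg)=-2\Ric(\varphi_t^*g).\qedhere
\]
\end{proof}

\section{On the existence of the flow}\label{Sec-Exist}

\subsection{Proof of Theorem \ref{Thm-Diamond}}\label{Subsec-Diamond}

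We choose $\ell',R,R'$ such that
\[
\ell<\ell'<\alpha R<\alpha R'<L .
\]
Since $R>\ell'/\alpha$, there is an even function $\psi\in C_c^\infty(B(R))$ with $\psi\geq0$, $\psi(0)=1$ and $|\nabla\psi|\leq\alpha/\ell'$. We also choose an odd map $\rho\in C_c^\infty(\R^q;\R^q)$ with $|\rho|\leq R'$ and $\rho(y)=y$ on $B(R)$. For $\mu\in\mathcal P=B(\ell')$ we set
\[
Z_\mu(y)=\i y+\mu\psi(y),\qquad v^0_\mu(y,\sigma)=G_0\big(\i\rho(y)+\mu\psi(y),\sigma\big).
\]

The datum is well defined. For $|y|\leq R$, the bound on $\nabla\psi$ gives $\psi(y)\leq\alpha(R-|y|)/\ell'$, so that $|\mu|\psi(y)+\alpha|y|\leq\alpha R<L$. For $|y|>R$, we have $\psi(y)=0$ and $\alpha|\rho(y)|<L$.

We now check the assumptions of Theorem \ref{Thm-Family}.

\emph{Assumption (a).} We have $J_\mu\eta=\theta+\i\eta$ with $\theta=(\nabla\psi\cdot\eta)\mu$, so that $|\theta|\leq\alpha|\eta|$. Hence $\|J_\mu^{-1}\|\leq(1-\alpha)^{-1}$, and \eqref{Adm} gives $\Re Z_\mu^*v^0_\mu\geq\nu$. The smoothness and the bounds follow from $G_0\in\cH(\Omega_{\alpha,L})$.

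\emph{Assumption (b).} On $B(R)$ we have $v^0_\mu=G_0\circ Z_\mu$. Since $G_0$ is holomorphic, both $\partial_{\mu_j}v^0$ and $\psi D_jv^0$ equal $\psi\,(\partial_{z_j}G_0)\circ Z_\mu$ there. Outside the support of $\psi$, both vanish.

\emph{Assumption (c).} This follows from $G_0(\bar z,\sigma)=\overline{G_0(z,\sigma)}$ and the parities of $\rho$ and $\psi$.

Theorem \ref{Thm-Family} gives a real solution of \eqref{RD} on $[0,T]\times B(\ell')\times\Sigma$, with initial value $v^0_x(0,\sigma)=g_0(x,\sigma)$. Lemma \ref{Lem-Gauge} with $\mathcal P'=B(\ell)$ concludes the proof. \qed

\subsection{Proofs of Theorem \ref{Thm-Main} and Corollary \ref{Cor-Bando}}

\textbf{Theorem \ref{Thm-Main}.} Let $G_0$ be the extension of $g_0$. At $z=0$ and for $\theta=0$, the mixed terms in \eqref{Adm} are purely imaginary. So \eqref{Sign} gives \eqref{Adm} in that case. Since $G_0$ and $\partial_zG_0$ are bounded, passing to general $z$ and $|\theta|\leq\alpha|\eta|$ changes the left-hand side by at most $C(\alpha+|z|)(|\eta|^2+|\xi|^2)$.

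On $\Omega_{\alpha,L}$ we have $|z|\leq L/\alpha$. Choosing first $\alpha$ and then $L$ small, we get that $\Omega_{\alpha,L}\subset\Omega$ and that $G_0$ is $\alpha$-admissible on $\Omega_{\alpha,L}$. Theorem \ref{Thm-Diamond} applies. \qed

\medskip\noindent\textbf{Corollary \ref{Cor-Bando}.} Let $g_0$ be analytic. If it is positive definite, we extend it to a closed manifold and obtain a forward flow from \cite{Ha}.

Otherwise, we choose analytic coordinates $(x,\sigma)\in\R^q\times\R^p$ centered at $P$ in which $g_0(P)=-dx^2+d\sigma^2$. Let $\rho\in C_c^\infty(\R^p;\R^p)$ be the identity near $0$ and take values in a small ball. The matrix $g_0(x,\rho(\sigma))$ satisfies the assumptions of Theorem \ref{Thm-Main} with $\Sigma=\R^p$, and it equals $g_0$ near $P$. This gives a forward flow near $P$.

The same argument gives a forward flow $\tilde g$ issued from $-g_0$. Since $\Ric(-g)=\Ric(g)$, the family $-\tilde g(-t)$ solves \eqref{RF} for $t\leq0$. The two flows join smoothly at $t=0$, because \eqref{RF} determines all time derivatives there from $g_0$. This proves item 1. Item 2 follows from item 1 and from Kotschwar's theorem \cite{Ko}, recalled in the introduction. \qed

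\subsection{Proof of Theorem \ref{Thm-Future}}

We take $\mathcal P=(0,\infty)$, $\psi=1$ and
\[
Z_\mu(y)=\mu+\beta(y)+\i y,\qquad\beta(y)=\alpha\big(\sqrt{1+y^2}-1\big),\qquad v^0_\mu=G_0\circ Z_\mu .
\]
Here $J=\beta'+\i$ with $|\beta'|\leq\alpha$. Assumptions (a), (b) and (c) hold as in Section \ref{Subsec-Diamond}. Theorem \ref{Thm-Family} gives solutions $v_\mu$ on $[0,T]$, with $T$ depending only on $\Sigma,\alpha,\nu,K$.

The map $(\mu,y)\mapsto Z_\mu(y)$ is a diffeomorphism from $(0,\infty)\times\R$ onto $\Omega^+_\alpha$. We may therefore define $G$ by $G(t,Z_\mu(y),\sigma)=v_\mu(t,y,\sigma)$. Writing $z=a+\i b$, we have $\partial_\mu v=\partial_aG$ and $\partial_yv=\beta'\partial_aG+\partial_bG$. So the identity $V_1v=0$, that is $(\beta'+\i)\partial_\mu v=\partial_yv$, is the Cauchy--Riemann equation $\partial_bG=\i\partial_aG$.

Thus $G$ is holomorphic in $z$, and $(\partial_z^kG)\circ Z_\mu=D_1^kv_\mu$. The bounds of Proposition \ref{Prop-One} are uniform in $\mu$, so $G\in\cH_T(\Omega_\alpha^+)$. On the real half-line, $G$ is the solution of \eqref{RD} given by Theorem \ref{Thm-Family}. Since $|G(t)-G_0|\leq Ct$, each $G(t)$ is $\alpha$-admissible once $T$ is decreased.

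Let $G'\in\cH_T(\Omega^+_\alpha)$ solve \eqref{RD} on the real half-line. By analytic continuation it solves the holomorphic version of \eqref{RD} on $\Omega_\alpha^+$. Hence $G'\circ Z_\mu$ solves $\partial_tv'=\cQ_{Z_\mu}(v')$. Item 2 of Proposition \ref{Prop-One} gives uniqueness. Combined with the bounds of item 1, it also gives the Lipschitz estimate. The last assertion is Lemma \ref{Lem-Gauge} with $\mathcal P'=(\varepsilon,\infty)$. \qed

\section{On the obstructions: proof of Theorem \ref{Thm-Limits}}\label{Sec-Limits}

\subsection{Data of finite regularity}

Consider the lacunary series
\[
\kappa(x)=\sum_{j\geq0}2^{-j(m-3/2)}\cos(2^jx),
\]
which is of class $C^{m-2,1/2}$. Let $a$ solve $a''=\kappa a/2$ with $a(0)=1$ and $a'(0)=0$. Near $x=0$, the metric
\[
g_0=-dx^2+a(x)^2d\sigma_1^2+d\sigma_2^2+\dots+d\sigma_{n-1}^2
\]
is Lorentzian and of class $C^{m,1/2}$. Its scalar curvature is $2a''/a=\kappa$.

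Suppose that $g\in C^0([0,T];C^m(U))$ solves \eqref{RF}. Since $m\geq4$, its scalar curvature $S\in C^0([0,T];C^{m-2})$ satisfies the usual evolution equation, which holds in any signature:
\[
\partial_tS=g^{ab}\partial_a\partial_bS+b^a\partial_aS+2\Ric_{ab}\Ric^{ab},\qquad b^a=-g^{cd}\Gamma^a_{cd}\in C^0([0,T];C^{m-1}).
\]
We fix $\chi\in C_c^\infty(U)$ with $\int\chi=1$, and test this equation against $\phi=\chi e^{\i\lambda x-\lambda^2t}$, where $\lambda\geq1$. The index $0$ will refer to $x$. Integrating by parts, we obtain
\[
\frac{d}{dt}\int S\phi=e^{-\lambda^2t}\int e^{\i\lambda x}\Big(-\lambda^2(1+g^{00})\chi S+\lambda F_1+F_0\Big).
\]
The functions $F_0$ and $F_1$ are independent of $\lambda$, supported in the support of $\chi$, and bounded in $C^{m-2}$.

We have $g^{00}=-1$ at $t=0$, and $\partial_tg=-2\Ric$ is bounded in $C^{m-2}$. So $\|(1+g^{00}(t))\chi\|_{C^{m-2}}\leq Ct$. After $m-2$ further integrations by parts in $x$, we get
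\[
\Big|\frac{d}{dt}\int S\phi\Big|\leq C\lambda^{2-m}(\lambda^2t+\lambda)e^{-\lambda^2t}.
\]
Integration over $[0,T]$ yields
\[
\Big|\int\kappa\chi e^{\i\lambda x}\Big|\leq C\lambda^{1-m}+Ce^{-\lambda^2T}.
\]

Now take $\lambda=2^k$. All the frequencies $\lambda\pm2^j$, except $\lambda-2^k=0$, have modulus at least $\lambda/2$. So the integral on the left equals $\frac12\lambda^{3/2-m}+O(\lambda^{-m})$. This is a contradiction for large $k$, and item 1 is proved. \qed

\subsection{Analytic data on the torus}

In dimension two, \eqref{RF} reads $\partial_tg=-Sg$, so it preserves the conformal class. Any smooth flow issued from $g_0$ thus has the form $e^u(-dx^2+d\sigma^2)$, where
\begin{equation}\label{Log}
\partial_te^u=\Box u,\qquad\Box=-\partial_x^2+\partial_\sigma^2 .
\end{equation}
For an integer $N\geq1$, let $\mathscr E_N$ be the set of $u_0\in\mathscr B$ for which \eqref{Log} has a smooth solution on $[0,1/N]$ with $|u|\leq N$ and $|\partial_tu|\leq N$. It suffices to show that each $\mathscr E_N$ is nowhere dense.

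\medskip\noindent\textbf{A convexity estimate.} Let $u$ and $\tilde u$ be two such solutions. Set $w=u-\tilde u$ and $f=e^u-e^{\tilde u}$. Then $\partial_tf=\Box w$ and $w=bf$, where
\[
b^{-1}=\int_0^1e^{su+(1-s)\tilde u}\,ds .
\]
We have $e^{-N}\leq b\leq e^N$, and $c=\partial_tb/b$ satisfies $|c|\leq N$. We use the scalar product $\langle f_1,f_2\rangle=\int bf_1f_2$, and set
\[
H=\|f\|^2,\qquad I=\int w\,\Box w=\langle f,\partial_tf\rangle,\qquad r=\partial_tf+\tfrac12cf .
\]
Since $\Box$ is symmetric,
\[
H'=2\langle r,f\rangle,\qquad I=\langle r,f\rangle-\tfrac12\langle cf,f\rangle,\qquad I'=2\|r\|^2-\tfrac12\|cf\|^2 .
\]
The Cauchy--Schwarz inequality gives $I'H-IH'\geq-\frac12N^2H^2-NH|\langle r,f\rangle|$. Also $|\langle r,f\rangle|\leq|I|+\frac12NH$. So, where $H>0$, the quotient $\omega=I/H$ satisfies
\[
\omega'\geq-N|\omega|-N^2,\qquad(\log H)'\geq2\omega-N .
\]

Assume that $H(0)>0$ and $\omega(0)\geq6N$. As long as $H$ and $\omega$ remain positive and $t\leq1/N$, we have
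\[
\omega+N\geq e^{-Nt}(\omega(0)+N)\geq\omega(0)/3 .
\]
Hence $\omega\geq\omega(0)/6\geq N$ and $(\log H)'\geq\omega(0)/6$. These bounds therefore persist on all of $[0,1/N]$. Since $H=\int wf\leq8\pi^2Ne^N$, we conclude that
\begin{equation}\label{Convex}
H(0)\exp\Big(\frac{\omega(0)}{6N}\Big)\leq8\pi^2Ne^N .
\end{equation}

\medskip\noindent\textbf{Conclusion.} Suppose that the closure of $\mathscr E_N$ contains a ball centered at $u_*$. Let $w_\lambda=e^{-2\lambda}\cos(\lambda x)$, which has norm $e^{-\lambda}$ in $\mathscr B$. For large integers $\lambda$, both $u_*+w_\lambda$ and $u_*$ are limits of elements of $\mathscr E_N$, in $\mathscr B$ and hence in $C^2$.

We apply \eqref{Convex} to these approximations, using
\[
H(0)\geq e^{-N}\int w(0)^2,\qquad\omega(0)\geq e^{-N}\,\frac{\int w(0)\,\Box w(0)}{\int w(0)^2}.
\]
The second bound holds because the numerator is positive, and the last quotient tends to $\lambda^2$. Passing to the limit, we get
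\[
2\pi^2e^{-N}e^{-4\lambda}\exp\Big(\frac{e^{-N}\lambda^2}{6N}\Big)\leq8\pi^2Ne^N ,
\]
which fails for large $\lambda$. This proves item 2. \qed

\subsection{Non-uniqueness on a slab}

We take $q=1$, $\Sigma=\R^{n-1}$, $\alpha=1/2$ and $L>\ell$, and use the contours $Z_\mu$ of Section \ref{Subsec-Diamond}. Let
\[
g_f=f\,(-dx^2+d\sigma_1^2)+d\sigma_2^2+\dots+d\sigma_{n-1}^2 .
\]
If $f$ does not depend on $\sigma$, the coordinates are harmonic for $g_f$. So $W=0$, and
\begin{equation}\label{Ansatz}
\cQ(g_f)=-2\Ric(g_f)=-\partial_x(f^{-1}\partial_xf)\,(-dx^2+d\sigma_1^2).
\end{equation}

Let $f^0-1$ be a nonzero, nonnegative, even function in $C_c^\infty(\R\setminus[-R,R])$, and set $v^0_\mu=g_{f^0(y)}$. This datum is the Minkowski metric on the support of $\psi$, and $J_\mu=\i$ elsewhere. Thus (a), (b) and (c) hold. Theorem \ref{Thm-Family} gives a solution $g$ of \eqref{RD} on $[0,T]\times(-\ell,\ell)\times\R^{n-1}$, and $g(0)$ is the Minkowski metric.

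By \eqref{Ansatz}, and since the left-hand side of \eqref{Fixed} acts componentwise with coefficients independent of $\sigma$, the contraction in Proposition \ref{Prop-One} preserves the form $g_{f(t,y)}$. So $v_\mu=g_{f_\mu(t,y)}$, and $g=g_f$ with $f(t,x)=f_x(t,0)$. In particular $W=0$, and $g$ is itself a Ricci flow.

For $\mu=0$ we have $D_1=-\i\partial_y$, and the contraction also preserves real functions. Hence $f_0$ is a real, positive and bounded solution of the uniformly parabolic equation
\[
\partial_tf_0=\partial_y(f_0^{-1}\partial_yf_0),\qquad f_0(0,\cdot)=f^0 .
\]
The strong maximum principle gives $f_0(t,0)>1$ for $t>0$. So $g(t)\neq g(0)$ at $x=0$ for every $t>0$. By \eqref{RF}, the Ricci tensor cannot vanish identically on any interval $[0,t]$. This proves item 3. \qed

\begin{thebibliography}{99}

\bibitem{AKW} A.~Adam, S.~Kitchen, and T.~Wiseman. A numerical approach to finding general stationary vacuum black holes. \emph{Classical Quantum Gravity}, 29:165002, 2012.

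\bibitem{AN} S.~Agmon and L.~Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. \emph{Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{Am} H.~Amann. Cauchy problems for parabolic equations in Sobolev--Slobodeckii and H\"older spaces on uniformly regular Riemannian manifolds. \emph{J. Evol. Equ.}, 17:51--100, 2017.

\bibitem{An} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{Ba} S.~Bando. Real analyticity of solutions of Hamilton's equation. \emph{Math. Z.}, 195:93--97, 1987.

\bibitem{BT} M.~S. Baouendi and F.~Treves. A property of the functions and distributions annihilated by a locally integrable system of complex vector fields. \emph{Ann. of Math.}, 113:387--421, 1981.

\bibitem{DT} D.~M. DeTurck. Deforming metrics in the direction of their Ricci tensors. \emph{J. Differential Geom.}, 18:157--162, 1983.

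\bibitem{ETS} S.~Ervedoza and A.~Tendani-Soler. On the reachable space for parabolic equations. arXiv:2507.15407, 2025.

\bibitem{EPS} J.~Escher, J.~Pr\"uss, and G.~Simonett. A new approach to the regularity of solutions for parabolic equations. In \emph{Evolution equations}, Lecture Notes in Pure and Appl. Math. 234, pages 167--190. Dekker, 2003.

\bibitem{Fr} D.~Friedan. Nonlinear models in $2+\varepsilon$ dimensions. \emph{Ann. Physics}, 163:318--419, 1985.

\bibitem{Ha} R.~S. Hamilton. Three-manifolds with positive Ricci curvature. \emph{J. Differential Geom.}, 17:255--306, 1982.

\bibitem{HW} M.~Headrick and T.~Wiseman. Ricci flow and black holes. \emph{Classical Quantum Gravity}, 23:6683--6707, 2006.

\bibitem{KS} M.~Kontsevich and G.~Segal. Wick rotation and the positivity of energy in quantum field theory. \emph{Q. J. Math.}, 72:673--699, 2021.

\bibitem{Ko} B.~Kotschwar. A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow. \emph{Bull. Lond. Math. Soc.}, 45:153--158, 2013.

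\bibitem{Kow} S.~von Kowalevsky. Zur Theorie der partiellen Differentialgleichungen. \emph{J. Reine Angew. Math.}, 80:1--32, 1875.

\bibitem{LR} C.~Laurent and L.~Rosier. Exact controllability of semilinear heat equations in spaces of analytic functions. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 37:1047--1073, 2020.

\bibitem{Li} B.~List. Evolution of an extended Ricci flow system. \emph{Comm. Anal. Geom.}, 16:1007--1048, 2008.

\bibitem{MRR} P.~Martin, L.~Rosier, and P.~Rouchon. On the reachable states for the boundary control of the heat equation. \emph{Appl. Math. Res. Express}, 2016.

\bibitem{Ou} S.~\=Ouchi. Genuine solutions and formal solutions with Gevrey type estimates of nonlinear partial differential equations. \emph{J. Math. Sci. Univ. Tokyo}, 2:375--417, 1995.

\bibitem{Sh} W.-X. Shi. Deforming the metric on complete Riemannian manifolds. \emph{J. Differential Geom.}, 30:223--301, 1989.

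\bibitem{So} V.~A. Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Trudy Mat. Inst. Steklov}, 83:3--163, 1965.

\bibitem{SW} A.~Strohmaier and A.~Waters. Analytic properties of heat equation solutions and reachable sets. \emph{Math. Z.}, 302:259--274, 2022.

\bibitem{Wo} E.~Woolgar. Some applications of Ricci flow in physics. \emph{Canad. J. Phys.}, 86:645--651, 2008.

\end{thebibliography}
\end{document}
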